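# QCD pressure: three quark flavors from a rescaled gluon plasma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the pressure of hot QCD through that of pure SU(3) Yang–Mills theory at another temperature, chosen so that the two theories have the same soft sector. The chromoelectric and chromomagnetic contributions are thereby transferred as a whole, and we compute the infrared-finite remainder through three loops. For three massless flavors the quartic couplings of the effective theories also coincide at leading order, the $O(\alpha_s)$ remainder vanishes, and the next term is only $-1.35\,(\alpha_s/\pi)^2$. We insert the recently completed $O(g^6)$ Yang–Mills pressure and neglect the unknown four-loop remainder. With no fitted parameter, the result reproduces all nine lattice values of the three-flavor entropy between 3 and 165 GeV, and the value at 0.5 GeV, within one standard deviation. At 3 GeV the scale uncertainty of the mapping is below 0.2%.

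---

Lattice simulations have determined the QCD equation of state from the crossover region up to 2 GeV [1,2] and, for three massless flavors, from 3 to 165 GeV [3,4]. Analytic methods lag behind. With quarks, the expansion in $g=\sqrt{4\pi\alpha_s}$ is known through $g^6\ln g$ [5–9]. It converges poorly, and at order $g^6$ it receives a nonperturbative magnetic contribution [10]. The preferred description of the data in Ref. [3] adds two fitted coefficients to it.

Several resummations address this problem. Three-loop hard thermal loop perturbation theory [11] is compatible with the data, but within a wide scale band [3,4]. Keeping the parameters of the dimensionally reduced theory, electrostatic QCD (EQCD), unexpanded works better [12–14], although its four-loop version contains an unknown constant.

Kneur, Pinto and Restrepo [15,16] applied renormalization group optimized perturbation theory (RGOPT) to the quarks at next-to-leading order (NLO). They obtained a much narrower scale band and good agreement with lattice results between 0.25 and 1 GeV. The gluons, however, were left at unresummed NLO, and visible deviations from the data appear above 1 GeV. An RGOPT treatment of the gluon sector is still unavailable [17]. Meanwhile the $O(g^6)$ pressure has been completed for pure Yang–Mills (YM) theory [18,19], though not for hot QCD with quarks.

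Here we supply the missing gluon resummation by mapping QCD onto YM theory. The ingredients have precedents:

- The common EQCD description of different $N_f$ was developed in Ref. [20] and used for screening masses in Ref. [21].
- Laine and Schröder [13] included quarks by multiplying the YM pressure by a phenomenological factor.
- Hietanen et al. [22] simulated the soft pressure directly.
- Subtracting a theory with the same infrared sector underlies the comparison with phase-quenched QCD [23,24].

To our knowledge, the relation derived below and its cancellations for $N_f=3$ are new.

We consider $N_f$ massless flavors, at first with zero chemical potential, and write

$$
P=\frac{8\pi^2T^4}{45}\,p,\qquad a=\frac{\alpha_s(M)}{\pi},\qquad \ell=\ln\frac{M}{2\pi T},\qquad w=1+\frac{N_f}{6},
$$

where $M$ is the $\overline{\rm MS}$ scale. The derivation rests on the standard factorization $p=p_{\rm hard}+p_{\rm soft}$ [7,8]. Here $p_{\rm hard}$ is a power series in $a$, and $p_{\rm soft}$ is the full pressure of the three-dimensional theory

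$$
\mathcal L_E=\tfrac12{\rm Tr}F_{ij}^2+{\rm Tr}[D_i,A_0]^2+m_E^2\,{\rm Tr}A_0^2+\lambda_E({\rm Tr}A_0^2)^2+\delta\mathcal L \tag{1}
$$

with gauge coupling $g_E$. The higher-dimensional operators $\delta\mathcal L$ first contribute at order $g^7$ [8]. Both parts depend on a factorization scale $\Lambda_E$, which cancels in the sum and which we take proportional to $T$.

Define

$$
\hat g=\frac{g_E^2}{4\pi^2T},\qquad Y=\frac{4\pi^2m_E^2}{g_E^4},\qquad x=\frac{\lambda_E}{g_E^2}.
$$

Apart from $\delta\mathcal L$, dimensional analysis gives

$$
p_{\rm soft}=\hat g^3\,\Phi\!\left(Y,x,\Lambda_E/g_E^2\right). \tag{2}
$$

The function $\Phi$ contains every loop order and the nonperturbative magnetic sector, and it does not depend on $N_f$. We need it only to count errors, for which its first terms suffice [7]:

$$
\Phi=30\,Y^{3/2}-135\,Y\left(\ln\frac{\Lambda_E}{2m_E}+\frac34\right)-\frac{225}{2}\,xY+\dots \tag{3}
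$$

The omitted terms are of order $Y^{1/2}$, and those proportional to $x$ can carry a logarithm.

The matching coefficients are [7,8,20]

$$
\hat g=a(1+k_ga+\dots),\qquad \frac{m_E^2}{(2\pi T)^2}=wa(1+k_ma+\dots),\qquad x=\frac{9-N_f}{6}\,a+\dots \tag{4}
$$

With $L=\ell+\gamma_E-\ln2$,

$$
\begin{aligned}
4k_g&=1+\left(22-\tfrac43N_f\right)L-\tfrac83N_f\ln2,\\
4wk_m&=5+\tfrac16N_f+\tfrac19N_f^2+w\left[\left(22-\tfrac43N_f\right)L-\tfrac83N_f\ln2\right].
\end{aligned} \tag{5}
$$

All logarithms cancel in the difference, $w(k_m-k_g)=1+(w-1)^2$. It is therefore convenient to use the coupling $u$ defined by

$$
\frac1u=\frac1a-k_g , \tag{6}
$$

whose $M$ dependence starts at order $a^3$. In terms of it,

$$
\hat g=u\,[1+O(u^2)],\qquad Y=\frac wu+1+(w-1)^2+O(u). \tag{7}
$$

The three-loop hard pressure is [5,7] (see Eq. (9) of Ref. [12])

$$
p_{\rm hard}=h_0+h_1a+a^2\left[h_2+h_1\left(\tfrac{11}2-\tfrac{N_f}3\right)\ell+135\,w\ln\frac{\Lambda_E}{2\pi T}\right]+O(a^3), \tag{8}
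$$

with

$$
h_0=1+\tfrac{21}{32}N_f,\qquad h_1=-\tfrac{15}4\left(1+\tfrac5{12}N_f\right),\qquad h_2\simeq244.9+17.24N_f-0.415N_f^2 .
$$

Writing $Z_n=\zeta'(-n)/\zeta(-n)$, the two exact values needed below are

$$
\begin{aligned}
h_2(0)&=\tfrac5{16}\left[444Z_1-114Z_3+36\gamma_E+\tfrac{1044}5-366\ln2\right]=244.898,\\
h_2(3)&=\tfrac5{16}\left[567Z_1-\tfrac{243}2Z_3+81\gamma_E+\tfrac{2337}8-\tfrac{3237}5\ln2\right]=292.888 .
\end{aligned}
$$

Substituting $a=u-k_gu^2+\dots$ removes $\ell$ from Eq. (8):

$$
p_{\rm hard}=h_0+h_1u+u^2\left[H+135\,w\ln\frac{\Lambda_E}{2\pi T}\right]+O(u^3),\qquad H=h_2-h_1k_g\big|_{\ell=0}. \tag{9}
$$

Let primes denote YM theory ($N_f=0$) at a temperature $T'$. The construction has four steps.

1) We fix $T'$, in units of the YM $\Lambda$ parameter, by equating $Y$ and $Y'$ as given by Eq. (7). This condition is linear in $1/u'$ and yields

$$
u'=\frac u\rho,\qquad \rho=w+(w-1)^2u . \tag{10}
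$$

At weak coupling $u'$ decreases monotonically with $T'$, so the solution is unique.

2) We choose $\Lambda_E'/g_E'^2=\Lambda_E/g_E^2$, which means $\Lambda_E'/T'=\Lambda_E/(\rho T)$ to this accuracy. The first and third arguments of $\Phi$ now agree in the two theories. The second arguments differ by

$$
x-x'=\left[\frac{9-N_f}{6}-\frac{3}{2w}\right]u+O(u^2)=\frac{N_f(3-N_f)}{36\,w}\,u+O(u^2). \tag{11}
$$

3) We subtract the soft parts. By Eq. (2), $\Phi$ cancels in $p_{\rm soft}-\rho^3p'_{\rm soft}$ except for three effects:

- The mismatch (11) gives a term of order $u^3$ through the $xY$ term of Eq. (3), and one of order $u^{7/2}\ln u$ at the next loop order.
- The omitted corrections in Eq. (7) have relative size $u^2$. They act on a soft pressure of order $u^{3/2}$ and so give $O(u^{7/2})$.
- The operators $\delta\mathcal L$ give $O(u^{7/2})$.

Hence

$$
p_{\rm soft}-\rho^3p'_{\rm soft}=\tfrac{25}{8}N_f(N_f-3)\,u^3+O(u^{7/2}\ln u). \tag{12}
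$$

The terms of order $g^3$, $g^4\ln g$, $g^5$ and $g^6\ln g$ have dropped out, and so has the magnetic constant.

4) We subtract the hard parts. Equations (9) and (10) give

$$
\rho^3(p'_{\rm hard}-1)=-\tfrac{15}4\rho^2u+\rho\,u^2\left[H'+135\ln\frac{\Lambda_E}{2\pi T}-135\ln\rho\right]+O(u^3). \tag{13}
$$

Since $\rho=w+O(u)$, the $\Lambda_E$ dependence at order $u^2$ cancels against that of Eq. (9). The difference of the hard parts is a series in integer powers of $u$.

Collecting terms, we obtain

$$
p_{\rm QCD}(T)=h_0+\rho^3\left[p_{\rm YM}(T')-1\right]+c_1u+c_2u^2+c_3u^3+O(u^{7/2}\ln u), \tag{14}
$$

$$
c_1=h_1+\tfrac{15}4w^2=\tfrac5{48}N_f(N_f-3),\qquad
c_2=H-wH'+135\,w\ln w+\tfrac{15}2\,w(w-1)^2 . \tag{15}
$$

Here $p_{\rm YM}$ is the full YM pressure, so its higher soft orders are inherited without being computed. The number $c_3$, which we define at $\ell=\ell'=0$, is purely perturbative. It is independent of $\Lambda_E$ because the rest of Eq. (14) is. It involves the unknown four-loop quark diagrams, and we have not computed it.

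Three flavors are special in three ways. First, the leading mismatch (11) vanishes, which removes the $u^{7/2}\ln u$ term. Second, $c_1=0$, so that $c_2$ does not depend on the definition of the coupling. Third, $c_2$ is very small. With $k_g=-1.65799$ and $k_g'=-0.38762$ at $\ell=\ell'=0$, we have $H=278.899$ and $H'=243.444$. The four terms of $c_2$ then sum to $278.899-365.166+82.107+2.812$, or exactly

$$
c_2=\tfrac5{16}\left[\tfrac{99}2(\gamma_E+Z_3-2Z_1)-\tfrac{393}{40}-\tfrac{1749}{10}\ln2+648\ln\tfrac32\right]=-1.348 . \tag{16}
$$

Our main result is thus

$$
\boxed{\;p_{N_f=3}(T)=\frac{95}{32}+\left(\frac32+\frac u4\right)^3\left[p_{\rm YM}(T')-1\right]-1.348\,u^2+c_3u^3+O(u^{7/2})\;} \tag{17}
$$

For $M=2\pi T$ and $M'=2\pi T'$ the map is

$$
\frac1u=\frac1a+1.6580,\qquad \frac1{a'}=\frac{3}{2a}+2.3494 . \tag{18}
$$

Equation (17) can be checked against coefficients that were not used to derive it. The YM series at $M'=2\pi T'$ is [8,18,19]

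$$
p_{\rm YM}=1-\tfrac{15}4a'+30a'^{3/2}+(237.22+67.5\ln a')\,a'^2-799.1\,a'^{5/2}+(q_0-1134.8\ln a')\,a'^3 . \tag{19}
$$

The constant is $q_0=-3591.2\pm16.9\pm250$ [18], where the larger error comes from the magnetic sector. Equation (18) gives $a'=\tfrac23a/(1+\eta a)$ with $\eta=1.5662$, and $\rho^3=\tfrac{27}8(1+\tfrac12a-0.7457a^2+\dots)$. Re-expanding Eq. (17), we find

$$
\begin{aligned}
a^{5/2}:&\quad 55.11\left(\tfrac12-\tfrac32\eta\right)-799.1\sqrt{3/2}=-1080.6,\\
a^3\ln a:&\quad 101.25\left(\tfrac12-2\eta\right)-1134.8=-1401.3 .
\end{aligned} \tag{20}
$$

The known three-flavor coefficients are $-1081$ and $-1401$ [3,8].

The nonlogarithmic $a^3$ term receives $-7.8$, $-987.2$ and $q_0+460.1$ from the $a'$, $a'^2$ and $a'^3$ terms of Eq. (19), and $4.5+c_3$ from the remainder. In the convention of Refs. [3,8] this term is written $q_c-375.4$. Therefore

$$
q_c(N_f=3)=q_0-155+c_3=-3746(250)+c_3 . \tag{21}
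$$

The preferred lattice fit, which also has a free $g^7$ coefficient, gives $q_c=-4.0(1.1)\times10^3$ [3].

The cancellation of $c_1$ survives at finite density. With $z_f=1+12(\mu_f/2\pi T)^2$, one has $w=1+\frac16\sum_fz_f$ and $h_1=-\frac{15}4\big[1+\frac1{12}\sum_f(z_f^2+4z_f)\big]$ [9]. It follows that

$$
c_1=\tfrac5{48}\Big[\big(\textstyle\sum_fz_f\big)^2-3\sum_fz_f^2\Big], \tag{22}
$$

which vanishes for three flavors with any common chemical potential. Steps 1)–4) go through with the $\mu$-dependent coefficients of Ref. [9]. The only new element is an operator ${\rm Tr}A_0^3$, which first contributes at order $g^6\ln g$. We do not pursue the finite-density numerics here.

We now compare with lattice data. We use Eqs. (17)–(19), dropping $c_3$ and the higher terms of the remainder. As in Ref. [3], the coupling runs at five loops [25] with $\Lambda_{\overline{\rm MS}}=341$ MeV. The interaction measure and entropy follow from

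$$
\frac{\Delta}{T^4}=\frac{8\pi^2}{45}\,\frac{d(1/a)}{d\ln T}\,\frac{dp}{d(1/a)},\qquad \frac s{T^3}=\frac{4P+\Delta}{T^4}. \tag{23}
$$

All entries in Table I follow by direct substitution in these formulas.

**Table I.** Three-flavor pressure and entropy. Our error bars reflect only the uncertainty of $q_0$. Lattice values are from Ref. [3], where the last one is an average of $2+1$ flavor results. The column $T'/T_c$ uses $T_c/\Lambda'_{\overline{\rm MS}}=1.26$ [26] and does not enter the prediction.

| $T$ (GeV) | $a$ | $a'$ | $T'/T_c$ | $P/T^4$ | $s/T^3$ | $s/T^3$, lattice |
|---|---|---|---|---|---|---|
| 165 | 0.02426 | 0.01558 | 3950 | 5.024 | 20.12(2) | 20.13(8) |
| 82.3 | 0.02636 | 0.01687 | 1670 | 5.010 | 20.06(3) | 20.05(8) |
| 51.4 | 0.02800 | 0.01788 | 930 | 4.998 | 20.02(3) | 20.05(9) |
| 32.8 | 0.02978 | 0.01897 | 530 | 4.984 | 19.97(4) | 19.90(9) |
| 20.6 | 0.03189 | 0.02025 | 300 | 4.967 | 19.91(4) | 19.93(10) |
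| 12.8 | 0.03438 | 0.02175 | 170 | 4.945 | 19.83(5) | 19.87(11) |
| 8.03 | 0.03726 | 0.02347 | 93 | 4.918 | 19.74(7) | 19.75(12) |
| 4.91 | 0.04090 | 0.02562 | 51 | 4.879 | 19.61(9) | 19.74(15) |
| 3.04 | 0.04523 | 0.02816 | 28 | 4.825 | 19.43(11) | 19.58(17) |
| 0.5 | 0.07707 | 0.04584 | 2.9 | 4.066 | 17.40(43) | 17.31(16) |

Every central value lies within one lattice standard deviation of the data, and within 0.8%. Using instead the pure-gauge lattice determination $q_0=-3526(4)(55)(30)$ [26] would raise each entropy by about a quarter of its quoted error and reduce that error fourfold. A value $c_3=100$ would shift $s/T^3$ by 0.04 at 3 GeV and by 0.16 at 0.5 GeV.

The scale $M$ enters Eq. (17) only through $u$, with $d(1/u)/d\ell=8a+O(a^2)$. The resulting uncertainty is of order $\alpha_s^3$, whereas that of the NLO gluon term in Ref. [15] is of order $\alpha_s^2$. Table II compares the two.

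At the four temperatures listed there, varying $M$ by a factor of two changes $1/u$ by $\pm0.58$, $0.41$, $0.29$ and $0.14$. If the scale of the YM matching is varied along with it, the shifts partly cancel, since $d(1/u')/d\ell'=\frac{51}4a'+\dots$. The net changes in $1/a'(2\pi T')$ are then $\pm0.37$, $0.24$, $0.16$ and $0.07$.

**Table II.** Half-width of the band $\pi T\le M\le4\pi T$, in percent of the pressure (17). All rows use the same running coupling, and the last two are linearized.

| $T$ (GeV) | 0.5 | 1 | 3.04 | 165 |
|---|---|---|---|---|
| NLO gluon term of Ref. [15] alone | 3.9 | 2.0 | 1.0 | 0.25 |
| Eq. (17), $M$ varied | 3 | 0.75 | 0.17 | 0.011 |
| Eq. (17), $M$ and $M'$ varied together | 1.3 | 0.30 | 0.06 | 0.004 |

These bands measure the ambiguity of the mapping, with $p_{\rm YM}$ treated as a known function. The strict series (19) has a sizable scale dependence of its own. We use it at $M'=2\pi T'$, where it has been tested against pure-gauge simulations [19,26]. Any error in $p_{\rm YM}$ passes to $P/P_{SB}$ multiplied by $\rho^3/h_0\simeq1.16$.

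The two approaches also differ at weak coupling. Let $G=4\pi\alpha_s$. The RG prescription of Ref. [15], as printed there, gives the variational mass $\bar m^2=\frac38GT^2$ at leading order. Its quark pressure per color and flavor then contains the $O(G)$ terms

$$
-\frac{\bar m^2T^2}{108}+\frac{\bar m^4}{81G}-\frac{5GT^4}{216}+\frac{GT^4}{108}=-\frac{GT^4}{64}. \tag{24}
$$

The last term on the left comes from the scheme change that makes $\bar m$ real. The exact QCD result is the third term alone, so that prescription departs from QCD already at order $\alpha_s$. Equation (17) is exact through $g^6\ln g$.

Table III extends the comparison to lower temperatures. The pressure stays within 4% of the lattice parametrization down to 0.25 GeV. The interaction measure overshoots at the lower end and has no peak.

**Table III.** Comparison with the central values of the $2+1$ flavor HotQCD parametrization [1].

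| $T$ (GeV) | $a$ | $P/T^4$ | HotQCD | $\Delta/T^4$ | HotQCD |
|---|---|---|---|---|---|
| 0.40 | 0.0849 | 3.76(19) | 3.79 | 1.7 | 2.0 |
| 0.30 | 0.0980 | 3.10(28) | 3.08 | 3.1 | 3.0 |
| 0.25 | 0.1091 | 2.40(37) | 2.49 | 4.8 | 3.6 |

We do not regard this low-temperature agreement as controlled. The derivation says nothing about power corrections, and $T'$ falls to $1.2\,T_c$ at $T=0.25$ GeV. Carrying over the $T_c^2/T'^2$ term fitted to YM data in Ref. [26] would lower our pressure by 0.03% at 3 GeV, but by about 5% at 0.5 GeV and 11% at 0.4 GeV.

*Conclusions.* The hot QCD pressure equals a rescaled Yang–Mills pressure plus a remainder that is free of infrared logarithms and nonperturbative input through order $g^6$. For three flavors the first coefficient of this remainder is zero and the second is $-1.35$, compared with about 280 in the hard pressure itself.

Relative to NLO RGOPT, the result includes the soft gluon sector, raises the perturbative accuracy to $g^6\ln g$, and moves the scale ambiguity to order $\alpha_s^3$. It describes the lattice entropy from 0.5 to 165 GeV without the fitted constants required by the standard expansion.

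The relation does not complete the $O(g^6)$ pressure with quarks. That requires $c_3$, whose smallness is suggested by the data and by the two lower orders but is not proved. A four-loop calculation with quarks will test it directly through Eq. (21). Equation (22) indicates that the same mapping should be useful at nonzero baryon density, where its only nonperturbative input is still a pure gauge theory with no sign problem.
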